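\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fkd}{\mathfrak d}
\newcommand{\fkS}{\mathfrak S}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmH}{\mathrm H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\Lo}{\otimes^{\mathrm L}}

\title[Semidualizing modules over idealizations]{Semidualizing modules over idealizations and the undecidability of their existence}
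\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semidualizing complexes over an arbitrary idealization $R\ltimes M$ of a Noetherian local ring are classified: each is induced or coinduced from $R$. The classification is used to prove that no algorithm decides whether a finite-dimensional commutative local $\mathbb Q$-algebra has a semidualizing module other than itself and its canonical module. The existence of such a module is also shown to be non-constructible in flat families, and it can be lost modulo every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem of recognizing the local rings that have a non-trivial semidualizing module. We determine the semidualizing modules of all idealizations, and deduce that the problem has no algorithmic solution.

Let $(R,\m)$ be a commutative Noetherian local ring. A finitely generated $R$-module $C$ is \emph{semidualizing} if the homothety $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i>0$. The notion goes back to Foxby \cite{Fo}, Vasconcelos \cite{Va} and Golod \cite{Go}, and Christensen \cite{Ch} extended it to complexes. The ring $R$ and its canonical module $\rmK_R$, when it exists, are the \emph{trivial} examples. Nasseh and Sather-Wagstaff \cite{NS} proved that the set $\fkS(R)$ of semidualizing complexes, up to isomorphism and shift, is finite. Jorgensen, Leuschke and Sather-Wagstaff \cite{JLS} characterized the Cohen-Macaulay rings with a canonical module and a non-trivial semidualizing module. Their condition is the existence of a presentation over a Gorenstein ring in which infinitely many Tate (co)homology modules vanish. It is natural to ask for a criterion that can be checked in finitely many steps.

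For a non-zero finitely generated $R$-module $M$, the idealization $A=R\ltimes M$ is the $R$-algebra $R\oplus M$ in which $M$ is an ideal of square zero. Reiten \cite{Re} and Foxby \cite{Fo} showed that $A$ is Gorenstein exactly when $R$ is Cohen-Macaulay and $M\cong\rmK_R$. For maximal Cohen-Macaulay $M$, Goto, Kumashiro and Loan \cite{GKL} refined this by computing the number of generators of $\rmK_A$ from the cokernel of the evaluation map $\Hom_R(M,\rmK_R)\otimes_RM\to\rmK_R$. Our starting point is a derived version of their evaluation map, attached to any semidualizing complex of $A$.

We now describe the results, section by section. Call an $A$-complex \emph{induced} (resp.\ \emph{coinduced}) if it is isomorphic to $A\Lo_RC$ (resp.\ $\RHom_R(A,C)$) for an $R$-complex $C$ with bounded and finitely generated homology. It is known when such complexes are semidualizing \cite[Sections 5 and 6]{Ch}. Sections 2 and 3 show that there are no others. Below, $\calA_C$ is the Auslander class of $C$ and $\calG_C$ is the class of derived $C$-reflexive complexes; both are recalled in Section 3.

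\begin{thm}\label{main1}
Let $R$ be a Noetherian local ring, $M\ne0$ a finitely generated $R$-module, and $A=R\ltimes M$. The semidualizing $A$-complexes are exactly the following.
\begin{enumerate}[{\rm (1)}]
\item $A\Lo_RC$, where $C$ is a semidualizing $R$-complex and $M\in\calA_C$.
\item $\RHom_R(A,C)$, where $C$ is a semidualizing $R$-complex and $M\in\calG_C$.
\end{enumerate}
In each list, the $A$-complex determines $C$. The two lists coincide if $M$ is a semidualizing $R$-module, and they are disjoint otherwise.
\end{thm}

The case $\m M=0$ is covered by the theorem of \cite{NSTV} on rings with decomposable maximal ideal. At the end of Section 3 we count the elements of $\fkS(A)$. We also prove the commutative Tachikawa conjecture of \cite{ABS}, in its asymptotic form, for all iterated idealizations of Gorenstein rings. The conjecture for arbitrary rings is not settled here; see \cite{BM} for recent work on it.

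In Section 4 we attach a module over a Gorenstein algebra to a finite family of matrices. Its homology detects whether some product of the matrices has the eigenvalue $1$. Two successive idealizations then give, in Section 5, our main result.

\begin{thm}\label{main2}
There is no algorithm which decides, from the multiplication table of a finite-dimensional commutative local $\mathbb Q$-algebra $(A,\n)$, whether $A$ has a non-trivial semidualizing module. This remains true for standard graded algebras with $\dim_{\mathbb Q}A=10098$ and $\n^5=0$ which are known to have either two or four semidualizing modules.
\end{thm}

Thus the number $|\fkS(A)|$ is finite but not computable. Theorem \ref{main1} is essential to the proof, because for the algebras with a negative answer one must exclude every non-trivial semidualizing module, and not only a given candidate. The undecidable problem we start from is due to Bell and Potapov \cite{BP}. For earlier undecidability results on graded algebras, see Anick \cite{An}. The same construction gives an explicit family of algebras of dimension $49$ in which the existence of a non-trivial semidualizing module is not a constructible condition (Example \ref{family}).

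Throughout, complexes are indexed homologically, $\Sigma$ is the shift, and $\simeq$ denotes isomorphism in the derived category. We write $\sup X$ and $\inf X$ for the supremum and infimum of $\{i\mid\rmH_i(X)\ne0\}$. For a Noetherian local ring $S$, let $\rmD_+(S)$ (resp.\ $\rmD_-(S)$) consist of the complexes $X$ with all $\rmH_i(X)$ finitely generated and $\inf X>-\infty$ (resp.\ $\sup X<\infty$). We set $\rmD_b(S)=\rmD_+(S)\cap\rmD_-(S)$. A complex $C\in\rmD_b(S)$ is \emph{semidualizing} if the homothety $S\to\RHom_S(C,C)$ is an isomorphism. In Sections 2 and 3, $R$, $M$ and $A$ are as in Theorem \ref{main1}, and $\n$ is the maximal ideal of $A$.

\section{Graded complexes over idealizations}

In this section we show that boundedness of $\RHom_A(X,Y)$, for graded $X$ and $Y$, forces a strong condition on one of the two complexes. We first record a standard form of Nakayama's lemma.

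\begin{lemma}\label{nak}
Let $S$ be a Noetherian local ring, $P\in\rmD_+(S)$ and $Q\in\rmD_-(S)$. If $P\not\simeq0$ and $Q\not\simeq0$, then $\RHom_S(P,Q)\not\simeq0$. Moreover, $\RHom_S(P,Q)$ lies in $\rmD_-(S)$, and its supremum is at most $\sup Q-\inf P$.
\end{lemma}

\begin{proof}
The last sentence is seen from a minimal free resolution of $P$. Let $k$ be the residue field of $S$, and $K$ the Koszul complex on generators of the maximal ideal. By Nakayama's lemma, $k\Lo_SP\not\simeq0$ and $\Hom_S(K,Q)\not\simeq0$. Since $\rmH(K)$ has finite length, the latter gives $\RHom_S(k,Q)\not\simeq0$. Now use
$$\RHom_S(k,\RHom_S(P,Q))\simeq\Hom_k(k\Lo_SP,\RHom_S(k,Q)).\qedhere$$
\end{proof}

We grade $A$ by putting $R$ in \emph{weight} $0$ and $M$ in weight $1$. Weights are written as superscripts, and $\Hom_A(-,-)^w$ is the complex of maps that raise weights by $w$. A \emph{finite graded complex} is a bounded complex $X$ of finitely generated graded $A$-modules whose differential preserves weights. It has \emph{weights in $[a,b]$} if $X^j=0$ for $j\notin[a,b]$. For two finite graded complexes, $\RHom_A(X,Y)$ is the direct sum of its weight components $\RHom_A(X,Y)^w$.

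Given such an $X$, let $F\to X$ be a minimal graded free resolution and $X\to I$ a graded injective resolution. We set
$$P=P(X)=F/MF,\qquad Q=Q(X)=0:_IM.$$
These complexes represent $R\Lo_AX$ and $\RHom_A(R,X)$. Each $P^j\in\rmD_+(R)$ is a minimal complex of free $R$-modules, so it is zero if it is exact. Each $Q^j\in\rmD_-(R)$ is a complex of injective $R$-modules which vanishes in large degrees. The sequence $0\to M\to A\to R\to0$ yields exact sequences of $R$-complexes
\begin{gather}
0\to M\otimes_RP^{j-1}\to F^j\to P^j\to0,\label{seqP}\\
0\to Q^j\to I^j\to\Hom_R(M,Q^{j+1})\to0.\label{seqQ}
\end{gather}
Decompositions of this kind are classical for trivial extensions; see \cite{FGR,MY}.

\begin{lemma}\label{ends}
Let $X$ be a finite graded complex with weights in $[a,b]$.
\begin{enumerate}[{\rm (1)}]
\item We have $P^j=0$ for $j<a$, and $P^a\simeq X^a$. If $P^b=0$, then $P^j=0$ for all $j\ge b$.
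\item We have $Q^j\simeq0$ for $j>b$, and the natural morphism $Q^b\to X^b$ is an isomorphism. For $j<a$, we have $Q^j\simeq\Sigma^{-1}\RHom_R(M,Q^{j+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolution $F$ is generated in weights at least $a$, so $P^j=0$ for $j<a$. The minimal graded $A$-free resolution of $R$ is generated in non-negative weights, so $Q^j\simeq0$ for $j>b$. The rest follows from \eqref{seqP} and \eqref{seqQ}, since $F^j\simeq X^j\simeq I^j$.
\end{proof}

\begin{remark}
Suppose that $R$ is Cohen-Macaulay with canonical module $\rmK_R$ and that $M$ is maximal Cohen-Macaulay. Then $\rmK_A=\Hom_R(M,\rmK_R)\oplus\rmK_R$ may be placed in weights $0$ and $1$, and $P^1(\rmK_A)$ is the cone of $M\Lo_R\Hom_R(M,\rmK_R)\to\rmK_R$. Thus $\rmH_0(P^1(\rmK_A))$ is the cokernel in \cite[Theorem 1.1]{GKL}.
\end{remark}

\begin{thm}\label{dich}
Let $X$ and $Y$ be finite graded complexes, with weights in $[a,b]$ and $[a',b']$ respectively. If $\RHom_A(X,Y)$ has bounded homology, then
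$$P^b(X)=0\qquad\text{or}\qquad Q^{a'}(Y)\simeq0.$$
\end{thm}

\begin{proof}
Write $P=P(X)$ and $Q=Q(Y)$. Let $F$ be the minimal graded free resolution of $X$, and $I$ a graded injective resolution of $Y$. Let $F'\subseteq F$ be the subcomplex generated by the elements of weight less than $b$. It is a direct summand of $F$ in each homological degree, and it lies in weights at most $b$. Hence the weight $j$ part of $F/F'$ is zero for $j<b$, is $P^b$ for $j=b$, and is the exact complex $F^j$ for $j>b$. So $F/F'$ is a graded $A$-free resolution of $P^b$, on which $M$ acts as zero.

Let $w\le a'-b$. Then $\Hom_A(F',Y)^w=0$, whence
\begin{align*}
\RHom_A(X,Y)^w&\simeq\Hom_A(F/F',Y)^w\\
&\simeq\Hom_A(P^b,I)^w=\Hom_R(P^b,Q^{b+w}).
\end{align*}
Assume that $P^b\ne0$ and $Q^{a'}\not\simeq0$. By Lemmas \ref{ends} (2) and \ref{nak}, for every $n\ge0$ we have $Q^{a'-n}\not\simeq0$ and $\sup Q^{a'-n}\le\sup Q^{a'}-n$. By Lemma \ref{nak} again, $\RHom_A(X,Y)^{a'-b-n}$ is not exact, and its homology lies in degrees at most $\sup Q^{a'}-\inf P^b-n$. As $n$ is arbitrary, $\RHom_A(X,Y)$ has unbounded homology.
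\end{proof}

\begin{cor}\label{intoA}
Suppose that $M$ is not a semidualizing $R$-module.
\begin{enumerate}[{\rm (1)}]
\item If $X$ is a finite graded complex with weights in $[a,b]$ and $\RHom_A(X,A)$ has bounded homology, then $P^b(X)=0$.
\item If $L$ is a finitely generated $R$-module and $\Ext^i_A(A\otimes_RL,A)=0$ for $i\gg0$, then $\Tor_i^R(M,L)=0$ for all $i>0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $Q^1(A)\simeq M$. By \eqref{seqQ}, $\Sigma Q^0(A)$ is the cone of the homothety $R\to\RHom_R(M,M)$, so $Q^0(A)\not\simeq0$. Apply Theorem \ref{dich}.

(2) The module $X=A\otimes_RL$ has weights in $[0,1]$, so $P^1=0$ by (1). The complex $P^0$ is a free resolution of $L$, and \eqref{seqP} gives $M\otimes_RP^0\simeq X^1$, which is a module.
\end{proof}

\section{Semidualizing complexes over idealizations}

In this section we prove Theorem \ref{main1}. Let $C$ be a semidualizing $R$-complex and $X\in\rmD_b(R)$. We write $X\in\calA_C$ if $X\Lo_RC\in\rmD_b(R)$ and the natural morphism $X\to\RHom_R(C,X\Lo_RC)$ is an isomorphism. We write $X\in\calG_C$ if $\RHom_R(X,C)\in\rmD_b(R)$ and the natural morphism $X\to\RHom_R(\RHom_R(X,C),C)$ is an isomorphism. We begin with the known half of the theorem.

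\begin{lemma}[cf.\ {\cite[Sections 5 and 6]{Ch}}]\label{known}
Let $C\in\rmD_b(R)$.
\begin{enumerate}[{\rm (1)}]
\item $A\Lo_RC$ is a semidualizing $A$-complex if and only if $C$ is semidualizing and $M\in\calA_C$.
\item $\RHom_R(A,C)$ is a semidualizing $A$-complex if and only if $C$ is semidualizing and $M\in\calG_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, the homotheties of the two $A$-complexes are the natural morphisms
$$A\to\RHom_R(C,A\Lo_RC),\qquad A\to\RHom_R(\RHom_R(A,C),C).$$
Over $R$, the two complexes and the two morphisms split according to $A=R\oplus M$. The part of either morphism that belongs to $R$ is the homothety of $C$.
\end{proof}

Next we treat the graded case. Let $D\not\simeq0$ be a finite graded complex, and let $a$ and $b$ be the least and the greatest $j$ with $D^j\not\simeq0$. Replacing $D$ by the quasi-isomorphic complex $D^{\ge a}/D^{>b}$, we may assume that $D$ has weights in $[a,b]$. We then say that $D$ has \emph{extreme weights} $a,b$.

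\begin{prop}\label{graded}
Let $D$ be a finite graded complex with extreme weights $a,b$, which is semidualizing over $A$.
\begin{enumerate}[{\rm (1)}]
\item If $P^b(D)=0$, then $D\simeq A\Lo_RD^a$.
\item If $Q^a(D)\simeq0$, then $D\simeq\RHom_R(A,D^b)$.
\end{enumerate}
Consequently, $D$ is induced or coinduced.
\end{prop}

\begin{proof}
The homothety preserves weights, so $\RHom_A(D,D)^w\simeq0$ for all $w<0$.

(1) By Lemma \ref{ends} (1), there is a greatest $c$ with $P^c\ne0$, and $c\ge a$. The resolution $F$ of $D$ is generated in weights at most $c$. Hence
$$\Hom_A(F,D)^{a-c}=\Hom_R(P^c,D^a).$$
This complex is not exact by Lemma \ref{nak}. Therefore $c=a$, and $F=A\otimes_RP^a$.

(2) By Lemma \ref{ends} (2), there is a least $c$ with $Q^c\not\simeq0$, and $c\le b$. The subcomplexes $D^{\ge j}$ form a finite filtration of $D$ whose factors $D^j$ are killed by $M$. We have
$$\RHom_A(D^j,D)^{c-b}\simeq\RHom_R(D^j,Q^{j+c-b}),$$
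and this vanishes for $j<b$. Hence $\RHom_A(D,D)^{c-b}\simeq\RHom_R(D^b,Q^c)$, which is non-zero by Lemma \ref{nak}. Therefore $c=b$, and the composite $\RHom_A(R,D)\to D\to D^b$ is an isomorphism over $R$.

Let $\eta:D\to\RHom_R(A,D^b)$ be adjoint to the $R$-linear projection $D\to D^b$. Then $\RHom_A(R,\eta)$ is the composite just considered. The cone of $\eta$ lies in $\rmD_-(A)$, so it is zero by Lemma \ref{nak}.

The last assertion follows from Theorem \ref{dich} with $X=Y=D$.
\end{proof}

To apply this we need a grading. The principle that rigid objects are gradable is well known (see, e.g., \cite{KMV}). We prove the version needed here.

\begin{prop}\label{gradable}
Suppose that $R$ is complete and that $k=R/\m$ is algebraically closed. If $D\in\rmD_b(A)$ and $\Ext^1_A(D,D)=0$, then $D$ is isomorphic to the underlying complex of a finite graded complex.
\end{prop}

\begin{proof}
We may assume $D\not\simeq0$. Let $F$ be a minimal free resolution of $D$, and $s=\sup D$. Let $X\simeq D$ be the bounded complex
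$$0\to\Coker(F_{s+1}\to F_s)\to F_{s-1}\to F_{s-2}\to\cdots,$$
and let $\nu$ be the minimal number of generators of $\bigoplus_iX_i$ over $R$.

Set $\Lambda=A[t,t^{-1}]$. Let $F'$ and $F''$ be the base changes of $F$ along the two flat homomorphisms $A\to\Lambda$ given by $r+m\mapsto r+m$ and $r+m\mapsto r+tm$, for $r\in R$ and $m\in M$. Both reduce to $F$ modulo $t-1$. The $\Lambda$-modules $E^i=\Ext^i_\Lambda(F',F'')$ are finitely generated, and there is an exact sequence
$$E^0\to\Ext^0_A(D,D)\to E^1\xrightarrow{\,t-1\,}E^1\to\Ext^1_A(D,D)=0.$$
A surjective endomorphism of a Noetherian module is injective, so the first map is surjective. Thus there is a chain map $f:F'\to F''$ whose reduction modulo $t-1$ is homotopic to the identity.

Let $Z$ be the cone of $f$. Then $t-1$ acts bijectively on the finitely generated $\Lambda$-module $\rmH(Z)$, so $\rmH(Z)$ is killed by some $g\in\Lambda$ with $g(1)=1$. The complex $Z_g$ is exact, consists of free $\Lambda_g$-modules, and vanishes in low degrees. Hence it is contractible.

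The image of $g$ in $k[t,t^{-1}]$ is non-zero and $k$ is infinite. So we can choose a unit $u\in R$ such that $g(u)$ is a unit of $A$ and the residue class $\bar u$ has multiplicative order greater than $\nu$. Let $\sigma$ be the automorphism $r+m\mapsto r+um$ of $A$. Specializing $f$ at $t=u$ gives a quasi-isomorphism from $F$ to its base change along $\sigma$. It is an isomorphism, since both complexes are minimal. We thereby obtain an $R$-linear chain automorphism $\theta$ of $F$, and hence of $X$, such that
$$\theta(mx)=um\,\theta(x)\qquad(m\in M).$$

The algebra $R[\theta]\subseteq\operatorname{End}_R(X)$ is finite over the complete ring $R$, so it is a product of local rings with residue field $k$. Accordingly $X=\bigoplus_{\lambda\in k^\times}X[\lambda]$ as an $R$-complex, where $X[\lambda]$ belongs to the factor in which $\theta$ has residue class $\lambda$. The displayed relation shows that $M\cdot X[\lambda]\subseteq X[\bar u\lambda]$.

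The set $\Phi=\{\lambda\mid X[\lambda]\ne0\}$ has at most $\nu$ elements. So for each $\lambda\in\Phi$ there is a greatest integer $j(\lambda)\ge0$ such that $\bar u^{-i}\lambda\in\Phi$ for all $0\le i\le j(\lambda)$. If $\lambda$ and $\bar u\lambda$ both lie in $\Phi$, then $j(\bar u\lambda)=j(\lambda)+1$. Giving $X[\lambda]$ the weight $j(\lambda)$ makes $X$ a finite graded complex.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main1}$]
The listed complexes are semidualizing by Lemma \ref{known}. One recovers $C$ by applying $R\Lo_A-$ in the first list and $\RHom_A(R,-)$ in the second.

Let $D$ be any semidualizing $A$-complex. Choose a flat local homomorphism $R\to R'$ to a complete Noetherian local ring with algebraically closed residue field. Then $D'=R'\otimes_RD$ is semidualizing over $A'=R'\ltimes(R'\otimes_RM)$. By Propositions \ref{gradable} and \ref{graded}, $D'$ is induced or coinduced. In the first case we set
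$$C=R\Lo_AD,\qquad L=A\Lo_RC,$$
and in the second
$$C=\RHom_A(R,D),\qquad L=\RHom_R(A,C).$$
These constructions commute with flat base change. Hence $C\in\rmD_b(R)$ and $R'\otimes_RL\simeq D'$. It follows that $\Ext^0_A(D,L)\otimes_AA'\cong\Ext^0_{A'}(D',D')=A'$, so $\Ext^0_A(D,L)$ is cyclic. Over $A'$, a generator becomes a unit multiple of an isomorphism. By faithful flatness it is itself an isomorphism $D\simeq L$. Lemma \ref{known} now places $D$ in one of the two lists.

Suppose that $D\simeq A\Lo_RC\simeq\RHom_R(A,C')$ lies in both lists, and set $E=\RHom_R(C,C')$. Then, over $A$,
$$A\simeq\RHom_A(D,D)\simeq\RHom_R(A\Lo_RC,C')\simeq\RHom_R(A,E).$$
So $E$ is a direct summand of $A$ over $R$, and is therefore a finitely generated module. It is semidualizing by Lemma \ref{known} (2), hence indecomposable. Applying $\RHom_A(R,-)$ to the display gives
$$E\cong\Hom_A(R,A)=\Ann_RM\oplus M.$$
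Thus $M\cong E$ is semidualizing.

Finally, suppose that $M$ is semidualizing. Let $\mu:M\Lo_RC\to C'$ be a morphism, with adjoint $\mu^\sharp:C\to\RHom_R(M,C')$. Composing $\mu$ with the $R$-linear projection $A\to M$ and taking the adjoint gives a morphism of $A$-complexes
$$A\Lo_RC\to\RHom_R(A,C').$$
Over $R$ it is the direct sum of $\mu^\sharp$ and $\mu$. So it suffices, for each member of either list, to find $\mu$ with $\mu$ and $\mu^\sharp$ both isomorphisms.

If $C$ is semidualizing and $M\in\calA_C$, we take $C'=M\Lo_RC$ and $\mu=\mathrm{id}$. Then $\RHom_R(C,\mu^\sharp)$ is identified with the homothety $R\to\RHom_R(M,M)$. Lemma \ref{nak}, applied to the cone of $\mu^\sharp$, shows that $\mu^\sharp$ is an isomorphism. If $C'$ is semidualizing and $M\in\calG_{C'}$, we take $C=\RHom_R(M,C')$ and $\mu^\sharp=\mathrm{id}$. Then $\RHom_R(\mu,C')$ is identified with the same homothety, and Lemma \ref{nak} shows that $\mu$ is an isomorphism. Hence the two lists coincide.
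\end{proof}

We use three standard facts from \cite{Ch}. A Gorenstein local ring is its only semidualizing complex, up to shift. Over a Cohen-Macaulay local ring, every semidualizing complex is a shift of a module. If $\Omega$ is a dualizing complex of a local ring $S$, then $\RHom_S(-,\Omega)$ is an involution of $\fkS(S)$.

\begin{cor}\label{count}
Suppose that $R$ has a dualizing complex, and let $n$ be the number of classes $C\in\fkS(R)$ with $M\in\calG_C$. Then
$$|\fkS(R\ltimes M)|=\begin{cases}n&\text{if $M$ is semidualizing},\\ 2n&\text{otherwise}.\end{cases}$$
\end{cor}

\begin{proof}
The second list of Theorem \ref{main1} has $n$ members. If $\Omega$ is a dualizing complex of $R$, then $\Omega_A=\RHom_R(A,\Omega)$ is one of $A$, and
$$\RHom_A(A\Lo_RC,\Omega_A)\simeq\RHom_R(A,\RHom_R(C,\Omega)).$$
So duality over $A$ interchanges the two lists.
\end{proof}

Say that a local ring $S$ satisfies $(\mathrm T)$ if every semidualizing complex $C$ with $\RHom_S(C,S)\in\rmD_b(S)$ is a shift of $S$. For a dualizing complex $C$, this is the asymptotic form of the commutative Tachikawa conjecture \cite{ABS}.

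\begin{cor}\label{tach}
If $R$ satisfies $(\mathrm T)$, then so does $R\ltimes M$. In particular, let $S$ be obtained from a Gorenstein local ring by finitely many successive idealizations of finitely generated modules, and let $\Omega$ be its dualizing complex. If $\Ext^i_S(\Omega,S)=0$ for $i\gg0$, then $S$ is Gorenstein.
\end{cor}

\begin{proof}
Let $D$ be a semidualizing $A$-complex with $\RHom_A(D,A)\in\rmD_b(A)$. We claim that $D$ is induced. If $M$ is semidualizing, this is part of Theorem \ref{main1}. Otherwise, $D$ is induced or coinduced, so it is represented by a finite graded complex, and the claim follows from Corollary \ref{intoA} (1) and Proposition \ref{graded} (1). Write $D\simeq A\Lo_RC$. Then $\RHom_R(C,R)$ is a direct summand of $\RHom_A(D,A)$. Hence $C$ is a shift of $R$, and $D$ is a shift of $A$.
\end{proof}

\section{Modules attached to families of matrices}

In this section $k$ is an arbitrary field and $r\ge2$ is an integer. We consider the alphabet $\calI=\{1,\dots,r,\bar1,\dots,\bar r\}$ with the involution $i\mapsto\bar i$. Let $W$ be a vector space with basis $\{w_i\}_{i\in\calI}$, and let
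$$B=k\oplus W\oplus ks,\qquad w_iw_j=\begin{cases}s&\text{if }j=\bar i,\\0&\text{otherwise},\end{cases}\qquad sW=0.$$
Then $B$ and $G=B\otimes_kB$ are commutative Artinian Gorenstein local rings. We regard $B$ as the $G$-module $G/\fkd$, where $\fkd$ is the kernel of the multiplication map.

Let $E\ne0$ be a finite-dimensional vector space, let $z\in k$, and let $\mathbf g=(g_i)_{i\in\calI}$ be endomorphisms of $E$ such that
$$g_ig_{\bar i}=z\cdot\mathrm{id}_E\qquad\text{for all }i\in\calI.$$
We make $N=N(\mathbf g)=B\otimes_kE$ into a $B$-bimodule, that is, a $G$-module, by
$$w_i\cdot(x\otimes e)=w_ix\otimes e,\qquad(x\otimes e)\cdot w_i=w_ix\otimes g_ie.$$
The condition on $\mathbf g$ ensures that the right action respects the relations of $B$, with $s$ acting as $zs$. We write $N_0=E$, $N_1=W\otimes E$ and $N_2=s\otimes E$. The idea of controlling homology by a parameter of infinite order comes from \cite{GP,JS}. Here the parameter is replaced by a family of matrices.

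\begin{prop}\label{tor}
The following assertions hold.
\begin{enumerate}[{\rm (1)}]
\item Suppose that no product $g_{i_n}\cdots g_{i_1}$, with $n\ge1$ and $i_1,\dots,i_n\in\calI$, has the eigenvalue $1$. Then $\Tor^G_n(B,N)=0$ for all $n>0$, and $\fkd N=N_1\oplus N_2$.
\item Suppose that $g_{i_n}\cdots g_{i_1}$ has the eigenvalue $1$ for a non-empty word $i_1\cdots i_n$ in the letters $1,\dots,r$ which is not a power of a shorter word. Then $\Tor^G_n(B,N)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\{y_i\}$ be the basis dual to $\{w_i\}$, and set
$$U=k\langle y_i\mid i\in\calI\rangle\Big/\Big(\sum_{i\in\calI}y_iy_{\bar i}\Big).$$
In a degree-lexicographic order with $y_1$ largest, the leading monomial $y_1y_{\bar1}$ of the relation does not overlap itself. Hence the monomials which do not contain $y_1y_{\bar1}$ form a basis of $U$, and $U$ is Koszul \cite[Chapter 4]{PP}, with Hilbert series $1/(1-2rt+t^2)$. Its quadratic dual is Koszul with Hilbert series $1+2rt+t^2$ and maps onto $B$. So that dual is $B$.

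Let $V_n\subseteq W^{\otimes n}$ consist of the tensors killed by the multiplication of any two adjacent factors, with $V_0=k$, $V_1=W$ and $V_{-1}=0$. Then $V_n^*=U_n$. Since $B$ is Koszul, the subcomplex $B\otimes V_\bullet\otimes B$ of the bar resolution is a $G$-free resolution of $B$ (see \cite[Section 3]{VdB}). Thus $\Tor^G(B,N)$ is the homology of $N\otimes V_\bullet$, with the differential
\begin{multline*}
x\otimes v_1\otimes\cdots\otimes v_n\ \longmapsto\ xv_1\otimes v_2\otimes\cdots\otimes v_n\\
+(-1)^nv_nx\otimes v_1\otimes\cdots\otimes v_{n-1}.
\end{multline*}
This complex is the direct sum of $N_0$, in homological degree $0$, and the complexes
$$(C_n)\qquad0\to N_0\otimes V_n\xrightarrow{\alpha_n}N_1\otimes V_{n-1}\xrightarrow{\beta_n}N_2\otimes V_{n-2}\to0\qquad(n\ge1).$$
Each $C_n$ has Euler characteristic zero, by the Hilbert series of $U$.

Let $\xi=\sum e_{i_1\cdots i_n}\otimes w_{i_1}\otimes\cdots\otimes w_{i_n}$ be an element of $E\otimes V_n$. Comparing coefficients in $E\otimes W^{\otimes n}$, we see that $\alpha_n(\xi)=0$ if and only if
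\begin{equation}\label{rot}
e_{i_2\cdots i_ni_1}=(-1)^{n+1}g_{i_1}e_{i_1\cdots i_n}\qquad\text{for all words }i_1\cdots i_n.
\end{equation}
Since $n(n+1)$ is even, applying \eqref{rot} $n$ times gives $e_{i_1\cdots i_n}=g_{i_n}\cdots g_{i_1}e_{i_1\cdots i_n}$.

(1) By the last formula, $\alpha_n$ is injective. It remains to show that $\beta_n$ is surjective for $n\ge2$, for then every $C_n$ is exact. A linear form on $N_2\otimes V_{n-2}$ is the same as a linear map $\varphi:E\to U_{n-2}$. Evaluating $\beta_n$ on $(w_{\bar i}\otimes e)\otimes V_{n-1}$ shows that the form kills the image of $\beta_n$ exactly when
$$y_i\,\varphi(g_ie)=(-1)^n\varphi(e)\,y_i\qquad\text{for all }i\in\calI,\ e\in E.$$
If $n=2$, this says that $\varphi\circ(g_i-1)=0$, so $\varphi=0$. If $l=n-2\ge1$, iteration gives
$$\varphi(e)\,y_i^l=\pm y_i^l\,\varphi(g_i^le).$$
For $i\in\{2,\bar2\}$, multiplication by $y_i$ on either side maps the monomial basis of $U$ injectively into itself. Since $\varphi(e)$ has degree $l$, it must be a scalar multiple of $y_i^l$. This holds both for $i=2$ and for $i=\bar2$, so $\varphi=0$.

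(2) Let $e\ne0$ be fixed by $g_{i_n}\cdots g_{i_1}$. The $n$ rotations of the word are distinct. We assign to the rotation $i_{j+1}\cdots i_ni_1\cdots i_j$ the coefficient $(-1)^{j(n+1)}g_{i_j}\cdots g_{i_1}e$ for $0\le j<n$, and we assign zero to all other words. The resulting tensor $\xi\ne0$ lies in $E\otimes V_n$, because $w_iw_j=0$ for $1\le i,j\le r$. It satisfies \eqref{rot}, so $\alpha_n$ is not injective.
\end{proof}

We now take two idealizations:
$$R=G\ltimes N(\mathbf g),\qquad M=R\otimes_GB=R/\fkd R,\qquad A(\mathbf g)=R\ltimes M.$$
As a vector space, $A(\mathbf g)=G\oplus N\oplus B\oplus N/\fkd N$. In the next theorem, the existence statement in (1) follows the pattern of \cite{JLS}. The exact counts rest on Theorem \ref{main1}.

\begin{thm}\label{twofour}
Set $h=(1+z)\,\mathrm{id}_E+\sum_{i\in\calI}g_i$ and $A=A(\mathbf g)$.
\begin{enumerate}[{\rm (1)}]
\item Suppose that the hypothesis of Proposition $\ref{tor}$ $(1)$ holds and that $h$ is invertible. Then $A$ has exactly four semidualizing modules, and $\Hom_R(A,R)$ is one of them.
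\item Suppose that the hypothesis of Proposition $\ref{tor}$ $(2)$ holds. Then $A$ has exactly two semidualizing modules, namely $A$ and $\rmK_A$.
\end{enumerate}
\end{thm}

\begin{proof}
The $G$-module $N$ is killed by $s\otimes s$, and the $R$-module $M$ is killed by $\fkd$. Hence neither is semidualizing. Since $G$ is Gorenstein, Theorem \ref{main1} shows that $\fkS(R)$ consists of the two distinct classes $R$ and $\rmK_R$. Every finitely generated $R$-module lies in $\calG_{\rmK_R}$. By Corollary \ref{count}, $A$ has four semidualizing modules if $M\in\calG_R$, and two otherwise. In the latter case they are the induced module $A$ and the coinduced module $\rmK_A$.

(2) We have $\Tor_n^G(N,B)\ne0$ for some $n>0$. Corollary \ref{intoA} (2), applied to $G\ltimes N$ and $L=B$, shows that $\RHom_R(M,R)$ has unbounded homology. So $M\notin\calG_R$.

(1) Consider the element
$$\Delta=s\otimes1+\sum_{i\in\calI}w_i\otimes w_{\bar i}+1\otimes s\in G.$$
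Both $(w_j\otimes1)\Delta$ and $(1\otimes w_j)\Delta$ equal $s\otimes w_j+w_j\otimes s$, so $\fkd\Delta=0$. Since $(s\otimes1)\Delta\ne0$, we have $G\Delta\cong B$. As $G$ is self-injective, $0:_G\fkd$ has the same length as $B$, whence $0:_G\fkd=G\Delta$. Let $F$ be a minimal $G$-free resolution of $B$ with $F_0=G$, and write $(-)^*=\Hom_G(-,G)$. We obtain an exact complex
$$T:\qquad\cdots\to F_1\to F_0\xrightarrow{\ \Delta\ }F_0^*\to F_1^*\to\cdots,$$
and $T^*$ is isomorphic to a shift of $T$.

We claim that $T\otimes_GN$ is exact. It is exact at $F_n\otimes_G N$ for $n>0$ by Proposition \ref{tor} (1). The Matlis dual $\Hom_k(N,k)$ is the module attached to the transposes of the $g_i$, which satisfy the same hypothesis. By Proposition \ref{tor} (1) and Matlis duality,
$$\Ext^n_G(B,N)=0\ \ (n>0),\qquad\dim_k(0:_N\fkd)=\dim_kE.$$
So $T\otimes_GN$ is exact at $F_n^*\otimes_G N$ for $n>0$, and $0:_N\fkd=N_2$. The two remaining homology modules are the kernel and the cokernel of
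$$\Delta:\ E=N/\fkd N\longrightarrow0:_N\fkd=s\otimes E.$$
This map sends $e$ to $s\otimes he$, so it is bijective. The claim follows.

Since $R=G\oplus N$, the complex $T\otimes_GR$ of free $R$-modules is exact, and so is its $R$-dual $T^*\otimes_GR$. Hence $M=\Coker(F_1\otimes_GR\to F_0\otimes_GR)$ is totally reflexive over $R$. Thus $M\in\calG_R$, and $\RHom_R(A,R)\simeq\Hom_R(A,R)$ is semidualizing.
\end{proof}

\section{Undecidability of the existence of semidualizing modules}

In this section we prove Theorem \ref{main2}. Let $\Gamma$ be the free group on two generators $a,b$. We rely on the undecidability of the \emph{identity correspondence problem}.

\begin{thm}[Bell and Potapov \cite{BP}]\label{icp}
There is no algorithm which, given $48$ elements $\gamma_1,\dots,\gamma_{48}$ of $\Gamma\times\Gamma$, decides whether $\gamma_{i_n}\cdots\gamma_{i_1}=1$ for some non-empty sequence of indices $i_1,\dots,i_n$.
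\end{thm}

We call an instance \emph{solvable} if such a sequence exists. The following lemma, which uses $p$-adic Schottky groups, turns solvability into a question about eigenvalues.

\begin{lemma}\label{rep}
There is an explicit homomorphism $\rho:\Gamma\times\Gamma\to\mathrm{GL}_4(\mathbb Z[1/15])$ such that $\rho(\gamma)\equiv1\pmod2$ for all $\gamma$, and $\rho(\gamma)$ has the eigenvalue $1$ only for $\gamma=1$.
\end{lemma}

\begin{proof}
Let $c=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. For $p=3,5$ we define $\rho_p:\Gamma\to\mathrm{SL}_2(\mathbb Z[1/p])$ by
$$\rho_p(a)=\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix},\qquad\rho_p(b)=c\,\rho_p(a)\,c^{-1}.$$
Both matrices are congruent to $1$ modulo $2$.

For $x\in\{a^{\pm1},b^{\pm1}\}$, the integer matrix $p\,\rho_p(x)$ reduces modulo $p$ to an idempotent $v_xf_x$ of rank one, where $v_x$ is a column and $f_x$ is a row. No entry of $c$ or $c^{-1}$ vanishes modulo $p$. Hence $f_xv_y\ne0$ unless $y=x^{-1}$. For a cyclically reduced word $u=x_1\cdots x_l$ with $l\ge1$, we get
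$$p^l\operatorname{tr}\rho_p(u)\equiv(f_{x_1}v_{x_2})(f_{x_2}v_{x_3})\cdots(f_{x_l}v_{x_1})\not\equiv0\pmod p.$$
Extend the $3$-adic and $5$-adic valuations to $\overline{\mathbb Q}$. As $\det\rho_p(u)=1$, the eigenvalues of $\rho_p(u)$ have $p$-adic valuations $l$ and $-l$. Every $u\ne1$ in $\Gamma$ is conjugate to such a word, so no eigenvalue of $\rho_p(u)$ is a $p$-adic unit.

Set $\rho(u,v)=\rho_3(u)\otimes\rho_5(v)$. The eigenvalues of $\rho_5(v)$ are $3$-adic units, and those of $\rho_3(u)$ are $5$-adic units. So no eigenvalue of $\rho(u,v)$ is a $3$-adic unit if $u\ne1$, and none is a $5$-adic unit if $v\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main2}$]
Let $\gamma_1,\dots,\gamma_{48}$ be an instance. We may assume that no $\gamma_i$ equals $1$, since this can be checked and makes the instance solvable. In Section 4 we take
$$k=\mathbb Q,\quad r=48,\quad E=\mathbb Q^4,\quad z=2,\quad g_i=\rho(\gamma_i),\quad g_{\bar i}=2\rho(\gamma_i)^{-1}$$
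for $1\le i\le48$. The multiplication table of $A=A(\mathbf g)$ is computable from the instance.

Every non-empty product of the $g_i$ with $i\in\calI$ has the form $2^m\rho(\gamma)$, where $m$ is the number of barred letters. If $m>0$, then $1-2^m\rho(\gamma)\equiv1\pmod2$, so $1$ is not an eigenvalue. If $m=0$, then $\gamma$ is the corresponding product of the $\gamma_i$, and by Lemma \ref{rep} the eigenvalue $1$ occurs exactly when $\gamma=1$. Moreover $h\equiv3+48\equiv1\pmod2$, so $h$ is invertible.

If the instance is not solvable, Theorem \ref{twofour} (1) shows that $A$ has four semidualizing modules. If it is solvable, a shortest solution is not a power of a shorter word, because $\Gamma\times\Gamma$ is torsion-free. Theorem \ref{twofour} (2) then shows that $A$ has only the two trivial ones. An algorithm as in Theorem \ref{main2} would therefore contradict Theorem \ref{icp}.

In both cases $g_i-1$ is invertible for every $i\in\calI$, so $N/\fkd N=E$. Since $\dim_{\mathbb Q}B=98$, we get
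$$\dim_{\mathbb Q}A=98^2+4\cdot98+98+4=10098.$$
Give degree $1$ to $W\otimes1$, to $1\otimes W$, to $N_0$ and to the generator of $M$. Then $A$ is standard graded, and its summands $G$, $N$, $B$ and $N/\fkd N$ have top degrees $4$, $3$, $3$ and $2$. Hence $\n^5=0$.
\end{proof}

The proof applies unchanged to $A\otimes_{\mathbb Q}k$ for any field $k$ of characteristic zero, so the undecidability is not caused by the arithmetic of $\mathbb Q$.

The modules studied in \cite[Theorem 3.9]{GKL} satisfy the semidualizing conditions in a finite range of degrees. No such range guarantees the existence of a non-trivial semidualizing module, even when the length of the ring is fixed.

\begin{cor}
For every $n\ge1$ there are a local $\mathbb Q$-algebra $A$ with $\dim_{\mathbb Q}A=10098$ and a finitely generated $A$-module $C\not\cong A,\rmK_A$ such that the homothety $A\to\Hom_A(C,C)$ is bijective and $\Ext^i_A(C,C)=0$ for $1\le i\le n$, while $A$ has no non-trivial semidualizing module.
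\end{cor}

\begin{proof}
For the algebras in the proof of Theorem \ref{main2}, set $C=\Hom_R(A,R)$. The functor $\Hom_A(R,-)$ sends $C$, $\rmK_A$ and $A$ to $R$, $\rmK_R$ and $\Ann_RM\oplus M$. The ring $R$ is not Gorenstein and the last module is decomposable, so $C\not\cong A,\rmK_A$.

For fixed $n$, the stated conditions on $\Hom_A(C,C)$ and $\Ext^i_A(C,C)$ can be checked by linear algebra. They hold for every non-solvable instance by Theorem \ref{twofour} (1). By Theorem \ref{icp}, they must also hold for some solvable instance.
\end{proof}

Our last example is the smallest case of the construction.

\begin{ex}\label{family}
Let $k$ be a field and $1\ne\lambda\in k$. We take $r=2$, $E=k$, $z=\lambda^2$, and $g_i=\lambda$ for all $i\in\calI$. Writing $x_i=w_i\otimes1$ and $x_i'=1\otimes w_i$, we obtain
$$A_\lambda=G[u,v]\big/\big(u^2,\ v^2,\ u(x'_i-\lambda x_i),\ v(x'_i-x_i)\ \big|\ i\in\calI\big).$$
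These algebras have dimension $36+6+6+1=49$ and form a flat family. Here $h=1+4\lambda+\lambda^2$.

If $\lambda$ is not a root of unity and $h\ne0$, then $A_\lambda$ has four semidualizing modules by Theorem \ref{twofour} (1). If $\lambda^m=1$ for some $m\ge1$, then $A_\lambda$ has only the trivial ones. This follows from Theorem \ref{twofour} (2), applied to the word made of $m$ letters $1$ followed by $m$ letters $2$.

Over $\mathbb C$, the set of $\lambda$ for which $A_\lambda$ has a non-trivial semidualizing module is therefore infinite with infinite complement, so it is not constructible. For $\lambda=2$ the equations have integer coefficients. The algebra $A_2$ has a non-trivial semidualizing module over $\mathbb Q$, and has none over any field of odd characteristic.
\end{ex}

\begin{thebibliography}{99}

\bibitem{An} D. J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

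\bibitem{ABS} L. L. Avramov, R.-O. Buchweitz and L. M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem{BP} P. C. Bell and I. Potapov, \emph{On the undecidability of the identity correspondence problem and its applications for word and matrix semigroups}, Internat. J. Found. Comput. Sci. \textbf{21} (2010), 963--978.

\bibitem{BM} B. B\"ohmler and R. Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, arXiv:2608.09701.

\bibitem{Ch} L. W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem{FGR} R. M. Fossum, P. A. Griffith and I. Reiten, \emph{Trivial extensions of abelian categories}, Lecture Notes in Math. 456, Springer, 1975.

\bibitem{Fo} H.-B. Foxby, \emph{Gorenstein modules and related modules}, Math. Scand. \textbf{31} (1972), 267--284.

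\bibitem{GP} V. N. Gasharov and I. V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{Go} E. S. Golod, \emph{G-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 62--66.

\bibitem{GKL} S. Goto, S. Kumashiro and N. T. H. Loan, \emph{Residually faithful modules and the Cohen-Macaulay type of idealizations}, J. Math. Soc. Japan \textbf{71} (2019), 1269--1291.

\bibitem{JLS} D. A. Jorgensen, G. J. Leuschke and S. Sather-Wagstaff, \emph{Presentations of rings with non-trivial semidualizing modules}, Collect. Math. \textbf{63} (2012), 165--180.

\bibitem{JS} D. A. Jorgensen and L. M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

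\bibitem{MY} H. Minamoto and K. Yamaura, \emph{Homological dimension formulas for trivial extension algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106344.

\bibitem{NS} S. Nasseh and S. Sather-Wagstaff, \emph{Geometric aspects of representation theory for DG algebras: answering a question of Vasconcelos}, J. Lond. Math. Soc. \textbf{96} (2017), 271--292.

\bibitem{NSTV} S. Nasseh, S. Sather-Wagstaff, R. Takahashi and K. VandeBogert, \emph{Applications and homological properties of local rings with decomposable maximal ideals}, J. Pure Appl. Algebra \textbf{223} (2019), 1272--1287.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Re} I. Reiten, \emph{The converse to a theorem of Sharp on Gorenstein modules}, Proc. Amer. Math. Soc. \textbf{32} (1972), 417--420.

\bibitem{VdB} M. Van den Bergh, \emph{Noncommutative homology of some three-dimensional quantum spaces}, K-Theory \textbf{8} (1994), 213--230.

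\bibitem{Va} W. V. Vasconcelos, \emph{Divisor theory in module categories}, North-Holland Math. Studies 14, North-Holland, 1974.

\end{thebibliography}

\end{document}
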